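\documentclass[12pt]{amsart}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Irr}{Irr}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
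\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\title[Representation Schemes of Non-Orientable Surfaces]{On the Singularities of Representation Schemes of Non-Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group. We determine exactly when the scheme of representations in $G$ of a closed non-orientable hyperbolic surface is normal, and we show that it then has rational singularities. The main case is the surface of Euler characteristic $-1$, where we prove that the word map $a^2b^2c^2$ is flat with rational singularities if and only if $G$ has no simple factor of rank one. As applications, we obtain rational singularities for character varieties of non-orientable surfaces with punctures or cone points, and the convergence of Frobenius--Schur sums of compact $p$-adic groups.
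\end{abstract}

\maketitle

\section{Introduction}

Representation schemes of surface groups occur in gauge theory, in non-abelian Hodge theory and in the character theory of finite and $p$-adic groups. Their volumes are partition functions of two dimensional Yang--Mills theory \cite{Witten,MP}, their quotients are Betti moduli spaces \cite{Simpson}, and their singularities govern representation growth \cite{AA}.

We are concerned with non-orientable surfaces. The connected sum of $n$ real projective planes has Euler characteristic $2-n$ and fundamental group
\begin{align}
\Gamma_n=\langle a_1,\dots,a_n\mid a_1^2\cdots a_n^2=1\rangle .
\end{align}
It is hyperbolic when $n\ge3$. Throughout, $G$ is a connected reductive group over $\C$ with Lie algebra $\g$, and $w_n$ is the word map
\begin{align}
w_n:G^n\longrightarrow G,\qquad (a_1,\dots,a_n)\longmapsto a_1^2\cdots a_n^2 .
\end{align}

\begin{definition}
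The \emph{representation scheme} $\Hom(\Gamma_n,G)$ is the scheme-theoretic fiber $w_n^{-1}(1)$. Following \cite{AA}, a morphism $f$ of smooth varieties is \emph{FRS at} $x$ if it is flat at $x$ and the fiber through $x$ has a rational singularity at $x$. In particular the fiber is reduced and normal there. The morphism is \emph{FRS} if this holds at every point.
\end{definition}

For orientable surfaces of genus at least two, the singularities of representation schemes are well understood. Simpson \cite{Simpson} proved normality for $\GL_N$. Aizenbud and Avni \cite{AA} proved that the singularities are rational when the genus is large. Budur \cite{Budur} reached genus two for $\GL_N$ and $\SL_N$, and Herbig, Schwarz and Seaton \cite{HSS} did so for all reductive groups. See also Shu \cite{Shu}.

Less is known in the non-orientable case. Benyash-Krivets and Chernousov \cite{BC} described the irreducible components for $\GL_N$ and $\SL_N$, and Liebeck and Shalev \cite{LS} computed the dimension for simple groups. Ho, Wilkin and Wu \cite{HWW} studied smooth points, and Letellier and Rodriguez-Villegas \cite{LRV} counted points over finite fields. For $n\ge 4$, rational singularities can be extracted from the orientable results by character theory (see Remark \ref{rmk: zeta}). That argument does not reach $\Gamma_3$. To our knowledge, it was not known for which $G$ the scheme $\Hom(\Gamma_3,G)$ is normal or has rational singularities.

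We answer both questions, which completes the picture for closed hyperbolic surfaces.

\begin{maintheorem}\label{thm: A}
Let $n\ge3$. Then $\Hom(\Gamma_n,G)$ is a reduced local complete intersection of pure dimension $(n-1)\dim G$, and the following are equivalent:
\begin{itemize}
\item[(1)] $\Hom(\Gamma_n,G)$ is normal.
\item[(2)] $\Hom(\Gamma_n,G)$ has rational singularities.
\item[(3)] Either $n\ge4$, or every connected normal subgroup of $G$ with Lie algebra $\fsl_2$ is a direct factor isomorphic to $\SL_2$.
\end{itemize}
\end{maintheorem}

For instance, $\Hom(\Gamma_3,G)$ has rational singularities for every almost simple group other than $\PGL_2$, and for $\GL_N$ with $N\ne2$. Theorem \ref{thm: A} comes from a statement about all fibers of the word map.

\begin{maintheorem}\label{thm: B}
Assume that $G$ is not a torus. Then $w_n$ is flat if and only if $n\ge3$, and in that case its fibers are reduced. It is FRS if and only if $n\ge4$, or $n=3$ and $\g$ has no ideal isomorphic to $\fsl_2$.
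\end{maintheorem}

\begin{remark}\label{rmk: zeta}
Let $U$ be a compact open subgroup of a semisimple $p$-adic group, and let $\zeta_U(s)=\sum_{\chi\in\Irr U}\chi(1)^{-s}$. By \cite{AA}, rational singularities in genus two give $\zeta_U(2)<\infty$. The Frobenius--Schur formula bounds the density of $w_n$ on $U$ by $\zeta_U(n-2)$, and the analytic criterion of \cite{AA} then leads to the case $n\ge4$. For $n=3$ this route would need $\zeta_U(1)<\infty$, which is false for $\SL_2$ and, as far as we know, open in large rank. So the new content of the theorems lies in $n=3$. Our proof is geometric and treats all $n\ge3$ together.
\end{remark}

\begin{remark}
The rank one exception is visible in Witten's volume formula \cite{Witten}. For $n=3$ the relevant series is $1-\frac12+\frac13-\cdots$ for $\mathrm{SU}(2)$, while for $\mathrm{SO}(3)$ it is the divergent series $1+\frac13+\frac15+\cdots$.
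\end{remark}

We now describe the contents of the sections.

Section \ref{sec: prelim} reduces both theorems to a statement about quadratic maps, Theorem \ref{thm: linear}. These maps are restrictions of moment maps to the fixed space of an anti-symplectic involution. They are introduced in \ref{subsec: models}, and shown in \ref{subsec: hessian} to describe the second order behavior of $w_n$.

Section \ref{sec: proof} proves Theorem \ref{thm: linear}. The outline is that of Budur \cite{Budur} and of \cite{HSS}: induction over slices confines the bad locus to the null cone, and a jet computation excludes a bad locus of small dimension. Two additional steps are needed. Our spaces carry no symplectic form, so the null cone cannot be bounded by isotropy, and in \ref{subsec: null cone} we bound it using nilpotent orbits of symmetric pairs. For split involutions the null cone can still be one dimension too large. This case is settled in \ref{subsec: two commutators} by a finer jet estimate, which fails exactly in rank one.

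Section \ref{sec: applications} gives the applications to character varieties and to compact $p$-adic groups.

\section{Preliminaries on Word Maps and Moment Maps}\label{sec: prelim}

\subsection{Criteria for rational singularities}
A morphism of smooth varieties is flat at a point if and only if its fiber has the expected dimension there, and the fiber is then a local complete intersection. We use the following theorems of Elkik and Musta\c t\u a.

\begin{lemma}[\cite{Elkik}]\label{lem: Elkik}
The set of points at which a morphism of smooth varieties is FRS is open. If $X\to Y$ is flat, $Y$ is smooth and all fibers have rational singularities, then $X$ has rational singularities.
\end{lemma}

Write $X_m$ for the scheme of $\C[t]/(t^{m+1})$-points of $X$, and $\pi_m:X_m\to X$ for the projection.

\begin{lemma}[{\cite[Theorem 0.1, Proposition 1.4]{Mustata}}]\label{lem: Mustata}
A local complete intersection variety $X$ of dimension $d$ has rational singularities if and only if $\dim\pi_m^{-1}(X_{\mathrm{sing}})<(m+1)d$ for all $m\ge1$. In that case $\dim X_m=(m+1)d$.
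\end{lemma}

The \emph{Hessian} of a morphism $f:X\to Y$ of smooth varieties at $x$ is the quadratic map $\ker df_x\to\coker df_x$ given by the second order Taylor term. It does not depend on the choice of coordinates. The next lemma is a standard degeneration argument, compare \cite{AA}.

\begin{lemma}\label{lem: hessian}
If the Hessian of $f$ at $x$ is FRS at $0$, then $f$ is FRS at $x$.
\end{lemma}

\begin{proof}
In \'etale coordinates centered at $f(x)$, write $f=(f',f'')$ with values in $\im df_x\oplus\coker df_x$, where $df''_x=0$. Near $x$, the scheme $X'=\{f'=0\}$ is smooth with tangent space $\ker df_x$. The fiber of $f$ is the zero scheme of $f''|_{X'}$, whose quadratic term is the Hessian.

Let $\mathcal X\to\mathbb A^1_t$ be the deformation of $X'$ to its tangent space at $x$. The map $(t^{-2}f'',t)$ is regular on the smooth variety $\mathcal X$, and its fiber over $(0,0)$ is the zero fiber of the Hessian. Hence it is FRS at the origin of the tangent space. By Lemma \ref{lem: Elkik} it is FRS at $(x,t)$ for some $t\neq0$, which proves the lemma.
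\end{proof}

In the following lemma, alternative (a) is the argument of \cite{Budur}, also used in \cite{HSS}. Alternative (b) is the refinement needed for $n=3$.

\begin{lemma}\label{lem: cone}
Let $\mu:V\to\C^c$ be given by $c$ quadratic forms on a vector space $V$. Let $Z$ be a closed subset of $X=\mu^{-1}(0)$ such that $\mu$ is FRS at all points of $X\setminus Z$. Suppose that every irreducible component $W$ of $Z$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\dim W<\dim V-2c$.
\item[(b)] $\dim W=\dim V-2c$, the map $\mu$ is bilinear for a decomposition $V=V'\oplus V''$, and the projection of $W$ to $V''$ has dimension greater than $\dim V''-c$.
\end{itemize}
Then $\mu$ is FRS at all points of $X$.
\end{lemma}

\begin{proof}
Put $d=\dim V-c$. We prove by induction on $m\ge0$ that
\begin{align}\label{eqn: jets over Z}
\dim\pi_m^{-1}(Z)<(m+1)d .
\end{align}
This holds for $m=0$, since (b) forces $c>0$. Let $m\ge1$. The induction hypothesis and Lemma \ref{lem: Mustata}, applied to the components of $X\setminus Z$, give $\dim X_j\le(j+1)d$ for $-1\le j<m$. Here $X_{-1}$ is a point.

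Let $\phi(v)=\dim\pi_m^{-1}(v)$. A jet over $0$ has the form $tv(t)$ with $\mu(v(t))\equiv0$ modulo $t^{m-1}$, so $\pi_m^{-1}(0)\cong X_{m-2}\times V$. Scaling $V$ contracts $X_m$ to the zero jet, and the local fiber dimension of $\pi_m$ is upper semicontinuous on $X_m$. Therefore
\begin{align}\label{eqn: first jet bound}
\phi(v)\le\phi(0)\le(m-1)d+\dim V\qquad(v\in X).
\end{align}
Since $\dim V-2c=2d-\dim V$, the jets over any closed subset of dimension less than $\dim V-2c$ have dimension less than $(m+1)d$. This handles (a).

Suppose that $W$ satisfies (b), and let $B$ be the closure of its projection to $V''$. Scaling $V'$ alone shows in the same way that $\phi(x,y)\le\phi(0,y)$. A jet over $\{0\}\times V''$ has the form $(tx(t),y(t))$ with $\mu(x(t),y(t))\equiv0$ modulo $t^m$. Thus $\pi_m^{-1}(\{0\}\times V'')\cong X_{m-1}\times V''$. For $y$ in a dense open subset of $B$ we get
\begin{align*}
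\phi(0,y)\le md+\dim V''-\dim B<md+c .
\end{align*}
So the jets over a dense open subset of $W$ have dimension less than $\dim W+md+c=(m+1)d$. The rest of $W$ has smaller dimension and is covered by \eqref{eqn: first jet bound}. This proves \eqref{eqn: jets over Z}.

The case $m=0$ shows that $X$ is a complete intersection of dimension $d$. Combining \eqref{eqn: jets over Z} with Lemma \ref{lem: Mustata} on $X\setminus Z$, we find $\dim\pi_m^{-1}(X_{\mathrm{sing}})<(m+1)d$ for all $m$. Tangent spaces at singular points have dimension at least $d+1$, so the case $m=1$ shows that $X_{\mathrm{sing}}$ has codimension at least two. By Serre's criterion the cone $X$ is a normal variety, and Lemma \ref{lem: Mustata} applies to it.
\end{proof}

\subsection{Quadratic models and their slices}\label{subsec: models}
In \ref{subsec: models}, in \ref{subsec: hessian} and in Section \ref{sec: proof}, the group $G$ is simple and adjoint of rank $r$, and $\kappa$ is the Killing form of $\g$. Note that $\kappa$ is non-degenerate on the Lie algebra of every reductive subgroup.

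\begin{definition}\label{def: model}
Let $s\ge1$. A \emph{model of level $s$} consists of a connected reductive subgroup $L\subset G$, an automorphism $\theta$ of $L$ with $\theta^2=1$, a symplectic $L$-module $(N,\omega)$, and a linear involution $\sigma$ of $N$ such that
\begin{align*}
\sigma(lv)=\theta(l)\sigma(v),\qquad\omega(\sigma u,\sigma v)=-\omega(u,v).
\end{align*}
With $K=(L^\theta)^0$ and $V=N^\sigma$, we require:
\begin{itemize}
\item[(M1)] $\theta$ is the restriction of an inner automorphism of $G$.
\item[(M2)] $V$ is a self-dual $K$-module.
\item[(M3)] The $L$-module $N$ contains $\fl^{\oplus2}\oplus\g^{\oplus2s}$.
\end{itemize}
Let $\fl=\fk\oplus\fp$ be the decomposition into the $(\pm1)$-eigenspaces of $\theta$. The \emph{moment map} of the model is
\begin{align}
\mu:V\longrightarrow\fp^*,\qquad\mu(v)(\xi)=\tfrac12\omega(\xi v,v).
\end{align}
\end{definition}

The two eigenspaces of $\sigma$ are Lagrangian and dual to each other. They are preserved by $\fk$ and exchanged by $\fp$. By (M1), the form $\kappa$ is non-degenerate on $\fk$ and on $\fp$, so both are self-dual $K$-modules.

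\begin{theorem}\label{thm: linear}
Assume that $r\ge2$ or $s\ge2$. Then the moment map of every model of level $s$ is FRS at all points of its zero fiber.
\end{theorem}

The proof occupies Section \ref{sec: proof}. It is an induction based on the following lemma.

\begin{lemma}\label{lem: slice}
Consider a model of level $s$, and let $v\in\mu^{-1}(0)$ have closed $K$-orbit. Then the Hessian of $\mu$ at $v$ is a linear surjection followed by the moment map of a model of level $s$ with group $L_v^0$.
\end{lemma}

\begin{proof}
Luna's criterion \cite{Luna} says that a point fixed by a reductive subgroup has closed orbit if and only if its orbit under the normalizer of that subgroup is closed. Applying it to $\langle\sigma\rangle\subset L\rtimes\langle\sigma\rangle$, we see that $Lv$ is closed. Hence $L_v$ is reductive. It is $\theta$-stable because $\sigma v=v$.

We have $\omega(\xi v,v)=0$ for all $\xi\in\fl$: for $\xi\in\fk$ since $V$ is isotropic, and for $\xi\in\fp$ since $\mu(v)=0$. So $\fl v$ is isotropic, and $N_v=(\fl v)^\perp/\fl v$ inherits a symplectic form, an action of $L_v$ and the involution $\sigma$.

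Since $d\mu_v(u)(\xi)=\omega(\xi v,u)$, we have
\begin{align*}
N_v^\sigma=\ker d\mu_v/\fk v,\qquad\coker d\mu_v=\fp_v^* .
\end{align*}
The Hessian is $u\mapsto\mu(u)|_{\fp_v}$, which factors through the moment map of $N_v$.

Condition (M1) is inherited. Condition (M3) follows from the isomorphism of $L_v^0$-modules $N\cong N_v\oplus(\fl/\fl_v)^{\oplus2}$. Condition (M2) follows from the isomorphism of $K_v^0$-modules $V\cong N_v^\sigma\oplus\fk/\fk_v\oplus(\fp/\fp_v)^*$, whose last two summands are self-dual.
\end{proof}

\subsection{Hessian of the word map}\label{subsec: hessian}
Fix $a\in G^n$, and put $c_i=a_1^2\cdots a_{i-1}^2$ and $b_i=c_ia_ic_i^{-1}$. Then $c_{i+1}=b_i^2\cdots b_1^2$. Thus the $b_i$ are words of odd length in the $a_i$, and conversely. Replacing $a_i$ by $\exp(u_i)a_i$ multiplies $w_n(a)$ on the left by
\begin{align}\label{eqn: BCH}
\prod_{j=1}^{2n}\exp(U_j)=\exp\Big(\sum_jU_j+\frac12\sum_{i<j}[U_i,U_j]+\cdots\Big),
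\end{align}
where $U_{2i-1}=\Ad(c_i)u_i$ and $U_{2i}=\Ad(b_i)U_{2i-1}$. The image of the differential at $a$ is therefore $\sum_i(1+\Ad b_i)\g$, and
\begin{align}\label{eqn: cokernel}
(\im dw_n)^\perp=\{\xi\in\g\mid\Ad(b_i)\xi=-\xi\text{ for all }i\}.
\end{align}
The condition on $\xi$ is unchanged if the $b_i$ are replaced by the $a_i$.

The form $\omega$ in the next proof is an explicit version of Goldman's cup product form \cite{Goldman} on the orientation double cover.

\begin{lemma}\label{lem: word hessian}
Let $n\ge3$, and suppose that the orbit of $a$ under conjugation is closed. Then the Hessian of $w_n$ at $a$ is a linear surjection followed by the moment map of a model of level $n-2$.
\end{lemma}

\begin{proof}
The Zariski closure of $\langle a_1,\dots,a_n\rangle$ is reductive \cite{Richardson}. Hence so is the closure of the subgroup of even words, and so is its centralizer. Let $L$ be the identity component of that centralizer. All the $b_i$ act on $L$ by one and the same automorphism $\theta$, with $\theta^2=1$. This gives (M1). The space \eqref{eqn: cokernel} is $\fp$, so $\coker dw_n=\fp^*$.

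On $E=\g\oplus\g$ define
\begin{gather*}
\beta\big((x,x'),(y,y')\big)=\tfrac12\big(\kappa(x,y)-\kappa(x',y')\big),\qquad\sigma(x,x')=(x',x),\\
B_i(x,x')=(\Ad(b_i)x',\Ad(b_i)x),\qquad l(x,x')=(\Ad(l)x,\Ad(\theta l)x').
\end{gather*}
The group $L$ preserves $\beta$, while $\sigma$ and the $B_i$ change its sign. The $B_i$ commute with $L$ and with $\sigma$. As an $L$-module $E\cong\g^{\oplus2}$, by (M1). The common fixed space of the $B_i$ is $E^B=\{(x,\theta x)\mid x\in\fl\}\cong\fl$, and $\sigma$ acts on it as $\theta$.

Let $D\cong E^n$ be the space of $U\in E^{2n}$ with $U_{2i}=B_iU_{2i-1}$ for all $i$. Let $\widetilde N$ be the kernel of the sum map $D\to E$. The image of the sum map is $(E^B)^\perp$. Put
\begin{align*}
\omega(U,U')=\sum_{i<j}\beta(U_i,U'_j).
\end{align*}
On $D$ the terms of $\sum_j\beta(U_j,U'_j)$ cancel in pairs, so $\omega$ is skew-symmetric on $\widetilde N$. Let $R$ be its radical and $N=\widetilde N/R$.

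Identify $E^\sigma$ with $\g$, so that $\widetilde N^\sigma=\ker dw_n$. For $U\in\widetilde N^\sigma$ and $\xi\in\fp$ we have
\begin{align*}
\omega(\xi U,U)=\sum_{i<j}\kappa([\xi,U_i],U_j)=\kappa\Big(\xi,\sum_{i<j}[U_i,U_j]\Big).
\end{align*}
By \eqref{eqn: BCH}, the Hessian is the surjection $\widetilde N^\sigma\to V=N^\sigma$ followed by $\mu$.

To check (M2) and (M3) we compute $R$. An element $U'\in\widetilde N$ lies in $R$ if and only if there is $\eta\in E$ with $\omega(U,U')=\beta(\sum_jU_j,\eta)$ for all $U\in D$. Put $S_j=\sum_{i>j}U'_i-\eta$ for $0\le j\le2n$. Then $U'_j=S_{j-1}-S_j$ and $S_{2n}=S_0$, and the condition says that $S_{2i}=B_iS_{2i-1}$ for all $i$. Given this, the relation $U'_{2i}=B_iU'_{2i-1}$ is equivalent to $S_{2i-1}=B_iS_{2i-2}$.

So $U'$ is determined by $S_0$, which can be any vector fixed by $B_n^2\cdots B_1^2$. This operator is $\Ad g$ on both summands, where $g=w_n(a)$. Moreover $U'=0$ exactly when $S_0\in E^B$. Thus $R\cong E^g/E^B$, compatibly with $L$ and $\sigma$. By complete reducibility,
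\begin{align*}
N&\cong E^{\oplus(n-2)}\oplus E/E^g\oplus\fl^{\oplus2}&&\text{as $L$-modules},\\
V&\cong\g^{\oplus(n-2)}\oplus\g/\g^g\oplus\fk\oplus\fp&&\text{as $K$-modules}.
\end{align*}
The first line gives (M3). The second gives (M2), because
\begin{equation*}
\g/\g^g\cong(\Ad g-1)\g=(\g^g)^\perp\cong(\g/\g^g)^*.\qedhere
\end{equation*}
\end{proof}

\subsection{Reduction to the quadratic models}
We first deal with the one case that Theorem \ref{thm: linear} leaves out.

\begin{lemma}\label{lem: rank one}
For $G=\PGL_2$, the map $w_3$ is flat with reduced fibers. Its critical points are triples of involutions, and $w_3^{-1}(1)$ is not normal.
\end{lemma}

\begin{proof}
By \eqref{eqn: cokernel}, a triple is critical if and only if its members act by $-1$ on a common line in $\g$. An element of $\PGL_2$ with eigenvalue $-1$ on $\g$ is an involution, so all critical points lie over $1$.

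For each point of $\mathbb P(\g)\cong\mathbb P^2$, the elements acting by $-1$ on that line form a curve. Two distinct involutions share only one such line. Hence the critical locus has dimension $2+3=5$.

Every component of every fiber has dimension at least $6$, so it meets the smooth locus of $w_3$. Thus $w_3$ is flat, and its fibers are Cohen--Macaulay and generically reduced, hence reduced. The fiber over $1$ is singular in codimension one.
\end{proof}

\begin{proposition}\label{prop: reduction}
Theorems \ref{thm: A} and \ref{thm: B} follow from Theorem \ref{thm: linear}.
\end{proposition}

\begin{proof}
First let $G$ be simple and adjoint, with $n\ge4$, or with $n=3$ and $r\ge2$. The locus where $w_n$ is not FRS is closed and stable under conjugation. By Lemma \ref{lem: word hessian}, Theorem \ref{thm: linear} and Lemma \ref{lem: hessian}, it contains no closed orbit. So it is empty.

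A general $G$ has a central isogeny onto the product of a torus and simple adjoint groups. Thus $w_n$ is \'etale locally the product of the word maps of these factors, and it is smooth on the torus. A product of varieties with rational singularities has rational singularities, and a product with a non-normal factor is not normal. Together with Lemma \ref{lem: rank one}, this proves Theorem \ref{thm: B} for $n\ge3$, the first assertion of Theorem \ref{thm: A}, and all of Theorem \ref{thm: A} for $n\ge4$.

Next suppose that $G$ is not a torus. A root $\SL_2$ provides a one-dimensional torus $T_1\subset G$ and an element $\nu$ that inverts it. The map $w_1$ is constant on $\nu T_1$, so it is not flat. The pairs $(a,g)$ with $g$ conjugate into $T_1$ and $aga^{-1}=g^{-1}$ form a set of dimension $\dim G+1$, and they satisfy $w_2(a,a^{-1}g)=1$. So $w_2$ is not flat either. This completes Theorem \ref{thm: B}.

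It remains to prove the equivalence in Theorem \ref{thm: A} for $n=3$. Let $S\subset G$ be a connected normal subgroup with Lie algebra $\fsl_2$, and let $\iota:\SL_2\to S$ be its simply connected cover. Let $C$ be the identity component of the centralizer of $S$, so that $G=SC$. Then $S$ is a direct factor isomorphic to $\SL_2$ if and only if $\iota(-1)\notin C$.

Write a point of $G^3$ as $a_i=\iota(s_i)h_i$ with $h_i\in C$. If its image in $\PGL_2^3$ is critical, then $s_i^2=-1$ for all $i$, and
\begin{align*}
w_3(a)=\iota(-1)\,h_1^2h_2^2h_3^2 .
\end{align*}
If $\iota(-1)\notin C$, no such point lies over $1$. So under (3), each rank one factor contributes only a smooth factor to the local structure of $w_3^{-1}(1)$, and (2) follows.

If $\iota(-1)\in C$, then this central element is a square $h_1^2$ in a maximal torus of $C$. Take $h_2=h_3=1$, and let $(s_i)$ lift a non-normal point of $\Hom(\Gamma_3,\PGL_2)$. We obtain a non-normal point of $\Hom(\Gamma_3,G)$. Hence (1) implies (3). Finally (2) implies (1) by definition.
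\end{proof}

\section{Proof of Theorem \ref{thm: linear}}\label{sec: proof}

Fix a model of level $s$, with $r\ge2$ or $s\ge2$. There is nothing to prove if $\fp=0$, so we assume $\fp\ne0$. In this section $|U|$ denotes the dimension of a vector space $U$.

Let $\fl'=[\fl,\fl]=\fk'\oplus\fp'$. Let $\fa$ be the intersection of $\fp$ with the center of $\fl$, and put $z=|\fa|$. Let $N^\circ$ be the $L$-stable complement of $N^L$ in $N$, and put $V^\circ=V\cap N^\circ$. The map $\mu$ factors through the projection $V\to V^\circ$, so it suffices to study $\mu|_{V^\circ}$.

By (M3), $N^\circ$ contains $\fl'^{\oplus2}\oplus(\g/\g^{\fl})^{\oplus2s}$, where $\g^{\fl}$ is the centralizer of $\fl$. The module $\g/\g^{\fl}$ contains $\fl'$. By (M2), we have $N^\circ\cong V^\circ\oplus V^\circ$ as $K$-modules. Therefore
\begin{align}\label{eqn: M}
V^\circ\cong\fl'^{\oplus2}\oplus M,\qquad|M|\ge s\,|\g/\g^{\fl}|-|\fl'|,
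\end{align}
for a self-dual $K$-module $M$. The threshold in Lemma \ref{lem: cone} is
\begin{align}\label{eqn: threshold}
e:=|V^\circ|-2|\fp|=2|\fk'|+|M|-2z .
\end{align}
We have to compare it with the dimension of the closed set
\begin{align*}
Z=\{v\in V^\circ\mid\mu(v)=0,\ 0\in\overline{Kv}\}.
\end{align*}

\subsection{Dimension of the null cone}\label{subsec: null cone}
For a cocharacter $\lambda$, a module $U$ and an interval $I$, let $U_I$ be the sum of the weight spaces of $\lambda$ with weights in $I$. We use $U_j$, $U_{\ge j}$ and $U_{>j}$ in the same sense.

We recall the theory of optimal cocharacters, for the norm defined by $\kappa$. Let $v\in N$ be non-zero with $0\in\overline{Lv}$, and let $m(v,\lambda)$ be the smallest weight of $\lambda$ occurring in $v$. An indivisible cocharacter of $L$ is \emph{optimal} for $v$ if it maximizes $m(v,\lambda)/\|\lambda\|$. By Kempf \cite{Kempf}, optimal cocharacters exist, and they all define the same parabolic subgroup, with Lie algebra $\fl_{\ge0}$. This subgroup contains $L_v$, and its unipotent radical permutes the optimal cocharacters simply transitively. Moreover, if $\lambda$ is optimal for $v$ and $m=m(v,\lambda)$, then $\lambda$ is optimal for the weight $m$ component $v_m$ \cite[\S1]{RR}.

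Call $(\lambda,m)$ \emph{admissible} if $\lambda$ takes values in a fixed maximal torus of $K$, $m>0$, and $\lambda$ is optimal for some non-zero vector of $V^\circ_m$. An optimal cocharacter in a given maximal torus of $L$ is determined by the set of weights occurring in the vector. So there are finitely many admissible pairs. For each of them put
\begin{align*}
Y_{\lambda,m}=\{v\in V^\circ_{\ge m}\mid\mu(v)=0,\text{ and }\xi v_m\ne0\text{ for all }0\ne\xi\in\fl_{<0}\}.
\end{align*}
This locally closed set is stable under the parabolic subgroup of $K$ with Lie algebra $\fk_{\ge0}$.

\begin{lemma}\label{lem: strata}
The set $Z$ is the union of $\{0\}$ and the sets $KY_{\lambda,m}$ for admissible $(\lambda,m)$. Each non-empty $Y_{\lambda,m}$ is smooth of pure dimension $|V^\circ_{\ge m}|-|\fp_{\ge2m}|$.
\end{lemma}

\begin{proof}
Each $KY_{\lambda,m}$ lies in $Z$, since $m>0$. Conversely let $0\ne v\in Z$, and let $\lambda$ be optimal for $v$. Since $\sigma v=v$, the cocharacter $\theta\circ\lambda$ is optimal too. So $\theta\circ\lambda=u\lambda u^{-1}$ for a unique $u$ in the unipotent radical, and $\theta(u)=u^{-1}$. Then $u^{1/2}\lambda u^{-1/2}$ is optimal and fixed by $\theta$, so it takes values in $K$.

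After moving $v$ by $K$, we may thus assume that $\lambda$ lies in the fixed maximal torus. Put $m=m(v,\lambda)$. As $\lambda$ is optimal for $v_m$, the pair $(\lambda,m)$ is admissible, and the stabilizer of $v_m$ in $\fl$ lies in $\fl_{\ge0}$. Hence $v\in Y_{\lambda,m}$.

The map $\mu$ sends $V^\circ_{\ge m}$ to $(\fp_{\le-2m})^*$. We claim that this restriction is a submersion at every $v\in Y_{\lambda,m}$. Let $0\ne\xi\in\fp_{\le-2m}$ have lowest component $\xi_j$. The lowest component of $\xi v$ is $\xi_jv_m\ne0$. It has weight $j+m\le-m$ and lies in the $(-1)$-eigenspace of $\sigma$. So $\omega(\xi v,u)\ne0$ for some $u\in V^\circ_{-j-m}\subset V^\circ_{\ge m}$. This proves the claim, and the dimension formula follows from $|\fp_{\le-2m}|=|\fp_{\ge2m}|$.
\end{proof}

The weights of $\fp$ in $[m,2m)$ contribute variables to $Y_{\lambda,m}$ but no equations. We control them by a variant of Vinberg's dense orbit argument for graded Lie algebras \cite{Vinberg}.

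\begin{lemma}\label{lem: window}
For every cocharacter of $K$ and every $m>0$, we have $|\fp_{[m,2m)}|\le|\fk'_{(-m,m)}|$.
\end{lemma}

\begin{proof}
The space $U=\fp_{[m,2m)}$ consists of nilpotent elements, and $K$ has finitely many nilpotent orbits in $\fp$ \cite{KR}. So one orbit $Kx$, with $x\in U$, contains an open neighborhood of $x$ in $U$. Taking tangent spaces gives $U\subset[\fk,x]$.

Consider the linear map
\begin{align*}
\fp_{(-2m,-m]}\longrightarrow\fk'_{(-m,m)},\qquad y\longmapsto[x,y].
\end{align*}
If $[x,y]=0$, then $y$ is orthogonal to $[\fk,x]$, hence to $U$. Since $\kappa$ pairs $\fp_{(-2m,-m]}$ perfectly with $U$, we get $y=0$. So the map is injective.
\end{proof}

\begin{proposition}\label{prop: null cone}
We have $\dim Z\le2|\fk'|+\frac12|M|$.
\end{proposition}

\begin{proof}
Self-duality gives $|M_{\ge m}|\le\frac12|M|$ and $|\fk'|=2|\fk_{\ge m}|+|\fk'_{(-m,m)}|$. By \eqref{eqn: M} and Lemmas \ref{lem: strata} and \ref{lem: window},
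\begin{equation}\label{eqn: chain}
\begin{aligned}
\dim KY_{\lambda,m}&\le|\fk_{>0}|+|V^\circ_{\ge m}|-|\fp_{\ge2m}|\\
&=|\fk_{>0}|+2|\fk_{\ge m}|+|\fp_{\ge m}|+|\fp_{[m,2m)}|+|M_{\ge m}|\\
&\le|\fk'|+|\fk_{>0}|+|\fp_{\ge m}|+\tfrac12|M|\\
&\le|\fk'|+|\fl'_{>0}|+\tfrac12|M|\\
&\le|\fk'|+\tfrac12(|\fl'|-\rk\fl')+\tfrac12|M|.
\end{aligned}
\end{equation}
For $x\in\fp'$, the centralizers satisfy $|\fp'|-|\fk'|=|\fp'_x|-|\fk'_x|$, and for generic $x$ the space $\fp'_x$ is a Cartan subspace \cite{KR}. Thus $|\fp'|-|\fk'|\le\rk\fl'$. Equivalently $\frac12(|\fl'|-\rk\fl')\le|\fk'|$, which finishes the proof.
\end{proof}

\subsection{Case of $M\ne0$}\label{subsec: matter}
Here the bound just obtained is enough.

\begin{lemma}\label{lem: matter}
If $M\ne0$, then $\dim Z<e$.
\end{lemma}

\begin{proof}
By \eqref{eqn: threshold} and Proposition \ref{prop: null cone}, the lemma holds whenever $|M|>4z$. In particular it holds for $z=0$.

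Let $z>0$. The centralizer $\fc$ of $\fa$ is a Levi subalgebra of $\g$ containing $\fl'\oplus\g^{\fl}$. Choose simple roots so that $\fc$ is standard, and let $u$ be the number of positive roots outside $\fc$. Then \eqref{eqn: M} gives $|M|\ge2su$.

At least $z$ simple roots lie outside $\fc$. The sum of the simple roots along a path in the Dynkin diagram is a root. Counting the paths with an endpoint among $z$ given nodes, including one-node paths, we get
\begin{align*}
u\ge\tfrac12z(z+1)+z(r-z)=\tfrac12z(2r-z+1).
\end{align*}
There are three situations.

\smallskip
\noindent\textbf{(1)} $z<r$ and $r\ge3$. Then $u\ge\frac52z$, so $|M|>4z$.

\smallskip
\noindent\textbf{(2)} $z=1$ and $r=2$. Then $u\ge3$, so $|M|>4z$, unless $\g=\fsl_3$ and $\fa$ is spanned by a conjugate of $\mathrm{diag}(1,1,-2)$. That element is not conjugate to its negative, so (M1) excludes it.

\smallskip
\noindent\textbf{(3)} $z=r$. Then $\fl=\fa$ is a Cartan subalgebra, $K$ is trivial and $Z=\{0\}$. Now $u$ is the number of all positive roots, and $su>r$ because $r\ge2$ or $s\ge2$. Hence $e=|M|-2r>0$.
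\end{proof}

\subsection{Case of $M=0$}\label{subsec: two commutators}
Since $\fl\ne0$, we have $\g/\g^{\fl}\ne0$. So \eqref{eqn: M} forces $s=1$ and $\g=\fl'\oplus\g^{\fl}$. Then $\fl'$ is a non-zero ideal of $\g$, which means $L=G$. We also have $r\ge2$ and $e=2|\fk|$.

Now $N^\circ=\g\otimes U$ with $|U|=4$. By Schur's lemma, $\omega$ is the product of $\kappa$ with a symplectic form on $U$, and $\sigma$ is the product of $\theta$ with an anti-symplectic involution of $U$. Choose dual bases of the two eigenspaces in $U$, and identify $\fp^*$ with $\fp$. Then
\begin{align}\label{eqn: two commutators}
V^\circ=\fk^{\oplus2}\oplus\fp^{\oplus2},\qquad\mu(x,y)=[x_1,y_1]+[x_2,y_2].
\end{align}
Proposition \ref{prop: null cone} gives only $\dim Z\le e$.

\begin{lemma}\label{lem: two commutators}
If $W$ is an irreducible component of $Z$ of dimension $e$, then the projection of $W$ to $\fp^{\oplus2}$ has dimension greater than $|\fp|$.
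\end{lemma}

\begin{proof}
Since $e>0$, the set $W$ is the closure of $KY$ for a component $Y$ of some $Y_{\lambda,m}$. All inequalities in \eqref{eqn: chain} must be equalities, so
\begin{align}\label{eqn: equalities}
|\g_0|=r,\qquad\fp_{(0,m)}=0,\qquad|\fp_{[m,2m)}|=|\fk_{(-m,m)}|.
\end{align}
As $\theta$ is inner, the maximal torus of $K$ is maximal in $G$. Its Lie algebra is $\g_0$, and every root space lies in $\fk$ or in $\fp$. Put $\fn=\g_{>0}$.

We first show that the grading is the principal one. Let $\Pi$ be the set of roots of weight $m$. The cocharacter $\lambda$ is optimal for a vector whose weights lie in $\Pi$. It therefore lies in the span of the coroots of $\Pi$, since otherwise its orthogonal projection to that span would have the same values on $\Pi$ and smaller norm. Write
\begin{align*}
h=2\lambda/m=\sum_{\alpha\in\Pi}t_\alpha\alpha^\vee ,
\end{align*}
and choose root vectors with $[X_\alpha,X_{-\alpha}]=\alpha^\vee$. The difference of two elements of $\Pi$ has weight zero, so it is not a root. Hence $\sum_{\Pi}X_\alpha$, $h$ and $\sum_{\Pi}t_\alpha X_{-\alpha}$ form an $\fsl_2$-triple.

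Rescale the grading so that it is given by $h$. Then $m=2$, the weights are integers, and $\fsl_2$-theory gives $|\g_2|\le|\g_0|=r$ and $|\g_3|\le|\g_1|$. On the other hand \eqref{eqn: equalities} gives
\begin{align*}
|\fp_2|+|\fp_3|=r+2|\g_1| .
\end{align*}
It follows that $\g_1=0$ and $|\fp_2|=r$. Positive roots that are not simple now have weight at least $4$. So the roots of weight $2$ are exactly the simple roots, and their root spaces lie in $\fp$. In particular
\begin{align*}
V^\circ_{\ge2}=(\fk\cap\fn)^{\oplus2}\oplus(\fp\cap\fn)^{\oplus2},\qquad\fp_{\ge4}=\fp\cap[\fn,\fn].
\end{align*}

Let $(x,y)\in Y$. For each simple root $\alpha$, one of $y_1,y_2$ has non-zero $\alpha$-component, since otherwise $X_{-\alpha}$ would annihilate the weight $2$ part of $(x,y)$. So some linear combination $y'$ of $y_1$ and $y_2$ is a regular nilpotent element of $\fn$, and $[\fn,y']=[\fn,\fn]$. Taking $\fp$-components gives $[\fk\cap\fn,y']=\fp_{\ge4}$.

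Thus the fibers of $Y\to(\fp\cap\fn)^{\oplus2}$ have dimension at most $2|\fk\cap\fn|-|\fp_{\ge4}|$. By Lemma \ref{lem: strata} this map is dominant. Its target has dimension $|\fp|$, because $\fp_0=0$.

The closure of the projection of $W$ is therefore an irreducible $K$-stable set containing $(\fp\cap\fn)^{\oplus2}$. Since $r\ge2$, there are simple roots $\alpha,\alpha'$ whose sum is a root. Then $X_{-\alpha-\alpha'}$ lies in $\fk$ and sends $X_\alpha$ to a non-zero multiple of $X_{-\alpha'}$. So $\fp\cap\fn$ is not $K$-stable, and the containment is strict.
\end{proof}

\subsection{The induction}
We can now put the two cases together.

\begin{proof}[Proof of Theorem \ref{thm: linear}]
We argue by induction on $\dim L$, the case $\fp=0$ being trivial. Let $v\in V^\circ$ satisfy $\mu(v)=0$ and $v\notin Z$. Then $\overline{Kv}$ contains a closed orbit $Kv_0$ with $v_0\ne0$. The module $N^\circ$ has no non-zero invariants, so $\dim L_{v_0}<\dim L$.

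By Lemma \ref{lem: slice}, the induction hypothesis and Lemma \ref{lem: hessian}, the map $\mu$ is FRS at $v_0$. The FRS locus is open and $K$-stable, so it contains $v$. Thus $\mu|_{V^\circ}$ is FRS on its zero fiber outside $Z$.

If $M\ne0$, every component of $Z$ satisfies condition (a) of Lemma \ref{lem: cone}, by Lemma \ref{lem: matter}. If $M=0$, every component satisfies (a) or (b) with $V''=\fp^{\oplus2}$, by Proposition \ref{prop: null cone}, formula \eqref{eqn: two commutators} and Lemma \ref{lem: two commutators}. In both cases Lemma \ref{lem: cone} shows that $\mu$ is FRS along its whole zero fiber.
\end{proof}

By Proposition \ref{prop: reduction}, Theorems \ref{thm: A} and \ref{thm: B} are proved.

\section{Character Varieties and Compact $p$-adic Groups}\label{sec: applications}

\subsection{Character varieties}
Let $G$ again be any connected reductive group. Boutot's theorem \cite{Boutot} says that an affine quotient by a reductive group inherits rational singularities. So under condition (3) of Theorem \ref{thm: A}, the character scheme $\Hom(\Gamma_n,G)/\!\!/G$ is reduced and normal, with rational singularities. Since Theorem \ref{thm: B} controls all fibers of $w_n$, we can also allow punctures and cone points.

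\begin{corollary}
Assume that $n\ge4$, or that $n=3$ and $\g$ has no ideal isomorphic to $\fsl_2$. Then the following schemes are local complete intersections with rational singularities:
\begin{itemize}
\item[(1)] For arbitrary conjugacy classes $C_1,\dots,C_k\subset G$, the scheme
\begin{align*}
\{(a,c)\in G^n\times C_1\times\cdots\times C_k\mid a_1^2\cdots a_n^2c_1\cdots c_k=1\}.
\end{align*}
\item[(2)] The scheme $\Hom(\Gamma,G)$, where $m_1,\dots,m_k\ge 2$ and
\begin{align*}
\Gamma=\langle a_1,\dots,a_n,c_1,\dots,c_k\mid c_j^{m_j}=1,\ a_1^2\cdots a_n^2c_1\cdots c_k=1\rangle .
\end{align*}
\end{itemize}
In the second case $\Hom(\Gamma,G)/\!\!/G$ also has rational singularities.
\end{corollary}

\begin{proof}
Let $Y$ be $\prod_jC_j$ in the first case and $\prod_j\Hom(\mathbb Z/m_j,G)$ in the second. It is smooth in both cases. The scheme in question is the base change of $w_n$ along $c\mapsto(c_1\cdots c_k)^{-1}$. So it is flat over $Y$, and its fibers are local complete intersections with rational singularities. Now apply Lemma \ref{lem: Elkik} and Boutot's theorem.
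\end{proof}

\subsection{Frobenius--Schur sums}
Let $\varepsilon(\chi)\in\{0,\pm1\}$ be the Frobenius--Schur indicator of an irreducible character $\chi$. For a finite group $Q$, the classical formula of Frobenius and Schur reads
\begin{align}\label{eqn: FS}
\frac{\#\Hom(\Gamma_3,Q)}{(\#Q)^2}=\sum_{\chi\in\Irr Q}\frac{\varepsilon(\chi)}{\chi(1)} .
\end{align}

\begin{corollary}
Let $F$ be a non-archimedean local field of characteristic zero. Let $G$ be a connected reductive group over $F$ whose Lie algebra over $\overline F$ has no ideal isomorphic to $\fsl_2$, and let $U\subset G(F)$ be a compact open subgroup. For independent Haar random elements $a,b,c\in U$, the product $a^2b^2c^2$ has a continuous density $f$ with respect to the Haar probability measure. For every decreasing sequence of open normal subgroups $U_j\subset U$ with trivial intersection,
\begin{align*}
\lim_{j\to\infty}\ \sum_{\chi\in\Irr(U/U_j)}\frac{\varepsilon(\chi)}{\chi(1)}=f(1).
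\end{align*}
\end{corollary}

\begin{proof}
The group $G$ is defined over a finitely generated subfield of $F$, which embeds in $\C$. The FRS property is unaffected by extension of the base field, so $w_3$ is FRS. By \cite[\S3]{AA}, an FRS morphism sends smooth compactly supported measures to measures with continuous density. This gives $f$. The average of $f$ over $U_j$ is the left side of \eqref{eqn: FS} for $Q=U/U_j$, and it tends to $f(1)$ by continuity.
\end{proof}

\end{document}
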